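\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of leapfrogging vortex rings for the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'avila, del Pino, Musso and Wei built smooth solutions of the $3d$ Euler
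equations in which several thin coaxial vortex rings follow a prescribed
collisionless orbit of the leapfrogging dynamics, and described the vorticity
pointwise. We give a short proof that uses no gluing. It consists of one
area-preserving change of variables, which is iterated, and one energy
estimate. We also show that their bound for the remainder needs an amendment:
it holds once an explicit curvature term is subtracted, and no solution
satisfies it otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The velocity of an ideal incompressible fluid in $\R^3$ obeys the Euler equations
\begin{equation}\label{euler}
{\bf u}_t+({\bf u}\cdot\nn){\bf u}=-\nn p,\qquad \dv{\bf u}=0 .
\end{equation}
For an axisymmetric flow without swirl we have
$\curl{\bf u}=r\,\omega(r,z,t)\,{\bf e}_\theta$ in cylindrical coordinates.
On the half-plane $\Sigma=\{x=(r,z):r>0\}$, system \eqref{euler} then reads
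\begin{equation}\label{axi}
r\,\pp_t\omega+\nn^\perp(r^2\Psi)\cdot\nn\omega=0,\qquad -\Delta_5\Psi=\omega,
\qquad \Delta_5=\pp_r^2+\frac3r\pp_r+\pp_z^2 .
\end{equation}
Here $(a_1,a_2)^\perp=(-a_2,a_1)$, and we require $\pp_r\Psi=0$ on $\pp\Sigma$
and $\Psi\to0$ at infinity. Thus $\Psi$ is the Newtonian potential of $\omega$
in $\R^5=\R^4\times\R$, with $r$ the radial variable of $\R^4$.

A thin {\bf vortex ring} is a solution whose vorticity is concentrated within
a distance $\ve\ll1$ of a point of $\Sigma$. A ring of radius $r_0$ and
circulation $8\pi$ travels along the axis at a speed close to
$2r_0^{-1}|\log\ve|$, see \cite{lamb,fraenkel}. Helmholtz \cite{helmholtz}
predicted that two such rings can take turns in passing through one another,
a motion now called {\it leapfrogging}.

\subsection*{Several interacting rings}
Fix $r_0>0$, and put $P_0=(r_0,0)$ and $L=|\log\ve|$. The substitution
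$\omega(r,z,t)=W(r,z-2r_0^{-1}Lt,\tau)$, $\tau=Lt$, turns \eqref{axi} into
\begin{equation}\label{leap}
L\,r\,\pp_\tau W+\nn^\perp\big(r^2(\Psi-r_0^{-1}L)\big)\cdot\nn W=0,
\qquad -\Delta_5\Psi=W,
\end{equation}
with the same conditions on $\Psi$. Formally, $k$ equal rings placed at the
points $P_0+L^{-1/2}q_j(\tau)$, where $q_j=(q_j^1,q_j^2)$, move according to
\begin{equation}\label{ode}
\frac{dq_j}{d\tau}=\mathcal V_j(q):=
-4\sum_{i\ne j}\frac{(q_j-q_i)^\perp}{|q_j-q_i|^2}-\frac{2q_j^1}{r_0^2}\,{\bf e}_2,
\qquad j=1,\dots,k.
\end{equation}
The section of each ring will be described by the Kaufmann--Scully vortex $U$
and by a correction $U_1$ due to the curvature of the ring:
\begin{equation}\label{UU1}
\begin{gathered}
U(y)=\frac8{(1+|y|^2)^2},\qquad U_1(y)=d(|y|)\,\pp_1U(y),\\
d(0)=0,\qquad
d'(\rho)=\rho+\frac{(1+\rho^2)^2}{\rho^3}\int_0^\rho\frac{s^3\,ds}{(1+s^2)^2}.
\end{gathered}
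\end{equation}
With $\jp y=(1+|y|^2)^{1/2}$ we have
\begin{equation}\label{U1bound}
|U_1|+\jp y|\nn U_1|\le C\jp y^{-3}\log(2+|y|).
\end{equation}

\begin{theorem}\label{teo}
Let $q=(q_1,\dots,q_k)$ solve \eqref{ode} on $[0,T]$, with
$q_i(\tau)\ne q_j(\tau)$ for all $\tau$ and all $i\ne j$, and let
$0<\sigma<\frac12$. There is $C>0$ such that, for every small $\ve>0$,
Problem \eqref{leap} has a smooth solution of the form
\begin{equation}\label{form}
W_\ve(x,\tau)=\frac1{r_0\ve^2}\sum_{j=1}^kU(Y_j)+\varphi(x,\tau),\qquad
Y_j=\frac{x-P_j(\tau)}{\ve_j},\qquad \ve_j^2=\frac{r_0\,\ve^2}{r_j(\tau)},
\end{equation}
with the following properties on $\Sigma\times[0,T]$. The points
$P_j=(r_j,z_j)$ satisfy
\begin{equation}\label{points}
\Big|P_j(\tau)-P_0-\frac{q_j(\tau)}{\sqrt{|\log\ve|}}\Big|
\le C\,\frac{\log|\log\ve|}{|\log\ve|},
\end{equation}
and the remainder satisfies
\begin{equation}\label{fine}
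\Big|\varphi-\frac1{r_0\ve^2}\sum_{j=1}^k\frac{\ve_j}{r_j}\,U_1(Y_j)\,
{\bf 1}_{\{|x-P_j|\le1\}}\Big|
\le C\sum_{j=1}^k\frac{\ve^{2-\sigma}}{\ve^{3-3\sigma}+|x-P_j|^3}.
\end{equation}
In particular,
\begin{equation}\label{coarse}
|\varphi|\le C\sum_{j=1}^k\frac{\ve^{2-\sigma}}{\ve^{3-\sigma}+|x-P_j|^3}.
\end{equation}
\end{theorem}

This is the theorem of D\'avila, del Pino, Musso and Wei
\cite[Theorem 1]{ddmw}, with one amendment. In \cite{ddmw} the right-hand side
of \eqref{fine} is stated, for some small $\sigma>0$, as a bound for
$|\varphi|$ itself. We do not prove that literal statement, because it is
false: take $\sigma'=3\sigma$ in the next result.

\begin{prop}\label{sharp}
Let $q$ be as in Theorem \ref{teo}, and let $T>0$, $0<\sigma<1$,
$\sigma'>\sigma$ and $C>0$. For small $\ve$, no smooth solution of
\eqref{leap} of the form \eqref{form}--\eqref{points} satisfies
\begin{equation}\label{false}
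|\varphi|\le C\sum_{j=1}^k\frac{\ve^{2-\sigma}}{\ve^{3-\sigma'}+|x-P_j|^3}
\quad\text{in }\Sigma\times[0,T].
\end{equation}
\end{prop}

So the exponent $3-\sigma$ in \eqref{coarse} is optimal, and \eqref{fine}
shows that the curvature term is the only obstruction to the bound of
\cite{ddmw}. A term of this size is also present in the approximate ring of
\cite[Section 3]{ddmw}, so the discrepancy appears to lie in the way the final
estimate was recorded. Some remarks on the proof and on related work follow.

\medskip
$\cdot$ The proof in \cite{ddmw} improves a first approximation ten times near
the cores and once away from them. It solves elliptic equations, ordinary
differential equations and transport equations for this purpose, and then
treats an inner-outer gluing system by degree theory. Here there is a single
improvement step, which is repeated. There is no outer problem and no fixed
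point argument: $W_\ve$ is the classical solution of a Cauchy problem.

\medskip
$\cdot$ The other rigorous results on leapfrogging rings that we know of do
not give Theorem \ref{teo}. Donati, Hientzsch, Lacave and Miot \cite{dhlm}
allow general concentrated data, but only for a short time and without a
pointwise profile. Butt\`a, Cavallaro and Marchioro \cite{bcm} work with rings
of large radius. Garc\'ia, Hassainia and Hmidi \cite{ghh} obtain time-periodic
pairs of patch-type rings by KAM and Nash--Moser methods. Jerrard and Smets
\cite{js} treat the Gross--Pitaevskii equation.

\medskip
$\cdot$ Several ideas used below are borrowed. From \cite{ddmw} we take the
setting, the profile $U$, and the use of the stereographic projection to get
coercivity with a logarithmic loss. Our functional is Arnold's \cite{arnold}.
Gallay and \v Sver\'ak studied it for radial vortices \cite{gs1} and used it
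to control a viscous ring \cite{gs2}. Dolce and Gallay \cite{dg} combined it
with approximations of arbitrary order for a viscous dipole. See also Meyer
\cite{meyer} for energy methods applied to several inviscid vortices.

\medskip
$\cdot$ Improving an almost invariant manifold by successive symplectic
changes of variables is a standard device for slow-fast Hamiltonian systems
\cite{mackay,kw}. Our rule for choosing the centers is the symplectic
orthogonality condition of soliton dynamics \cite{fgjs}. Del Pino, Juneman,
Musso and Wei \cite{djmw} use a condition of this type for area-preserving
deformations of a vortex patch. The term $U_1$ expresses the classical
displacement of the level curves in a thin ring \cite{fraenkel}, known in
plasma physics as the Shafranov shift.

\medskip
No result of \cite{ddmw} is used in our proofs.

\section{Outline of the proof and plan of the paper}\label{sec2}

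From now on we use the time $t=\tau/L\in[0,T/L]$ and the bracket
$\{f,g\}=\nn^\perp f\cdot\nn g$. Problem \eqref{leap} becomes
\begin{equation}\label{ham}
r\,\pp_tW+\{\psi,W\}=0,\qquad
\psi:=r^2\Psi-\frac L{r_0}r^2=\int_\Sigma G(x,x')W(x')\,r'dx'-\frac L{r_0}r^2,
\end{equation}
where
$$
G(x,x')=\frac{rr'}{2\pi}\int_0^\pi
\frac{\cos\vartheta\,d\vartheta}{\sqrt{|x-x'|^2+2rr'(1-\cos\vartheta)}} .
$$
We need two classical facts about this problem. First, every datum in
$C_c^\infty(\Sigma)$ generates a global smooth solution, which is transported
by the flow of $r^{-1}\nn^\perp\psi$, see \cite{uy} and
\cite[Section 4.3]{mb}. Second, for $x,x'$ near $P_0$,
\begin{equation}\label{green}
G(x,x')=-\frac1{2\pi}\,g_1(x,x')\log|x-x'|+g_2(x,x'),\qquad
g_1=\frac{r+r'}2+O(|x-x'|^2),
\end{equation}
with $g_1,g_2$ smooth and symmetric. This follows from the formula for $G$ in
terms of complete elliptic integrals \cite[Art.~161]{lamb} and their
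convergent expansions at modulus one \cite[\S19.12]{nist}.

\subsection*{The approximate solution}
Estimate \eqref{fine} leaves room to cut off the tail of each ring at the
distance $\delta=\ve^\sigma$ from its center. The rings then have disjoint
supports. We describe each of them as the image of one fixed radial profile
$U_R$ under a volume-preserving chart, which depends on the centers
$P=(P_1,\dots,P_k)$. Such a configuration, moving with $\dot P=V(P)$, solves
\eqref{ham} if its stream function in each moving chart is radial. Hence radial
errors, which are the delicate ones in \cite{ddmw}, never have to be corrected.
The remaining error is reduced by a factor $\delta$ when we compose the chart
with a Hamiltonian flow and adjust $V$. Finitely many repetitions reach any
power of $\ve$. This is done in Sections \ref{sec3}--\ref{sec5}.

\subsection*{The exact solution}
We solve \eqref{ham} with one of these configurations as initial datum. In each
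chart the vorticity remains a rearrangement of $U_R$, and this makes Arnold's
functional coercive. The fast rotation of the cores drops out of its time
derivative, so the deviation from $U_R$ stays below a high power of $\ve$
(Section \ref{sec6}). Fluid particles then remain very close to circles in the
charts, which gives the pointwise estimate (Section \ref{sec7}). Proposition
\ref{sharp} is proved separately in Section \ref{sec8}.

\subsection*{Notation}
We set
$$
\mu=r_0\ve^2,\qquad R=\ve^{\sigma-1},\qquad \delta=\ve R=\ve^\sigma ,
$$
and note that $R^{-2}\le\ve$. The open disc of radius $\rho$ about the origin
is $B_\rho$, and $B=B_{4R}$. Polar coordinates of $y$ are $(\rho,\theta)$, and a
prime on a radial function denotes $\pp_\rho$. Fix a bounded open neighborhood
$\mathcal Q\subset\R^{2k}$ of $q([0,T])$ whose closure contains no collisions,
and let
$$
\PP=\big\{P:\ P_j=P_0+L^{-1/2}p_j\text{ for some }p\in\mathcal Q\big\}.
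$$
For $P\in\PP$ we write $P_j=(r_j,z_j)$, $\ve_j=(\mu/r_j)^{1/2}$ and
$\kappa_j=\ve_j/r_j$. For $v\in\R^{2k}$ we put $\pp_v=v\cdot\nn_P$.

Throughout, $\ve$ is small. Constants $C$, and those implicit in $O(\cdot)$,
do not depend on $\ve$. In contrast,
$$
f\lesssim g\quad\text{means}\quad |f|\le CL^C g .
$$
Thus $\lesssim$ ignores powers of $|\log\ve|$, and $f\lesssim\delta$ implies
$f=o(L^{-n})$ for every $n$.

\section{The truncated vortex}\label{sec3}

\subsection{Two classes of functions}
Let $S^a$ be the class of smooth functions $f(y,P)$ on $B\times\PP$, depending
also on $\ve$, such that
$$
\pp_y^\alpha\pp_P^\beta f\lesssim\jp y^{a-|\alpha|}\qquad\text{for all }\alpha,\beta .
$$
In a formula, $\lambda S^a$ stands for $\lambda$ times some element of $S^a$,
and $c(P)$ for some function independent of $y$. Orders add under
multiplication, and
\begin{equation}\label{gain}
\ve S^{a+1}\subset\delta S^a .
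\end{equation}
Let $Z$ denote any of the vector fields $\pp_1,\pp_2,\pp_\theta,y\cdot\nn$.
Then $f\in S^a$ if and only if every product of operators $Z$ and $\pp_P$,
applied to $f$, gives a function $\lesssim\jp y^a$.

For $a\ge0$, let $\KK^a$ be the class of kernels $N(y,y',P)$, smooth for
$y\ne y'$ in $B$, such that every product of operators $\hat Z=Z_y+Z_{y'}$ and
$\pp_P$, applied to $N$, gives a function bounded by
$$
C\big(L+\big|\log|y-y'|\big|\big)^C\,\big(\jp y+\jp{y'}\big)^a .
$$
Orders again add, and $\ve\KK^{a+1}\subset\delta\KK^a$. Elements of $S^a$, in
either variable, belong to $\KK^a$. We write $Nf=\int N(\cdot,y')f(y')\,dy'$,
and $K(y-y')=-\frac1{2\pi}\log|y-y'|$.

\begin{lemma}\label{calc}
Let $a\ge0$, and identify $\R^2$ with $\mathbb C$.

{\rm(a)} $K\in\KK^0$. If $f\in S^{a+1}$, then $\dfrac{f(y)-f(y')}{y-y'}\in\KK^a$.

{\rm(b)} If $N\in\KK^a$, and $f\in S^{-2-a}$ vanishes outside $B_{2R}$, then
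$Nf\in S^a$.
\end{lemma}

\begin{proof}
Each $\hat Z$ multiplies $y-y'$ by a constant ($0$, $i$ or $1$), and $Z$
preserves $S^{a+1}$. So (a) follows from the mean value theorem. In (b), the
bound $Nf\lesssim\jp y^a$ follows from $\jp y+\jp{y'}\le2\jp y\jp{y'}$. Moving
$y$ and $y'$ together along the flow of $Z$ gives
$Z(Nf)=(\hat ZN)f+N\dv(fZ)$. Both terms have the same form as $Nf$, and so do
the two terms of $\pp_P(Nf)$. We conclude by induction.
\end{proof}

\subsection{The profile}
The function $\Gamma=\log U$ satisfies $-\Delta\Gamma=U$ and
$\nn\Gamma=-4\jp y^{-2}y$. Fix a smooth nonincreasing function $\chi$ with
$\chi=1$ on $(-\infty,1]$, $\chi>0$ on $(1,2)$ and $\chi=0$ on $[2,\infty)$.
Define
$$
U_R(y)=-\int_{|y|}^\infty\chi(s/R)\,U'(s)\,ds,\qquad \Gamma_R=KU_R .
$$
Then $U_R\in S^{-4}$ is supported in $\overline B_{2R}$, and
\begin{equation}\label{UR}
0\le U-U_R\le\min\{U,8R^{-4}\},\qquad M:=\int U_R=8\pi+O(R^{-2}).
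\end{equation}
Integrating $-\Delta\Gamma_R=U_R$ and using \eqref{UR}, we find
\begin{equation}\label{Omega}
\nn\Gamma_R=-\Omega\,y,\qquad
\Omega(y)=\int_0^1U_R(sy)\,s\,ds=4\jp y^{-2}\big(1+O(R^{-2})\big)\quad\text{in }B.
\end{equation}
Hence $\Omega\in S^{-2}$ and $\Omega^{-1}\in S^2$. Moreover,
$$
\nn U_R=m\nn\Gamma_R,\qquad\text{where}\quad
m=\frac{4\chi(|y|/R)\,U}{\jp y^2\,\Omega}\in S^{-4},\qquad 0\le m\le\tfrac32U .
$$

Let $\|\phi\|^2=\int_{\R^2}\phi^2/U$, and let
$(\xi_1,\xi_2,\xi_3)=\jp y^{-2}(2y_1,2y_2,|y|^2-1)$. Denote by $\phi^\perp$
the component of $\phi$ orthogonal to $U\xi_1,U\xi_2,U\xi_3$ for this norm.

\begin{lemma}\label{sphere}
If $\phi\in L^2(\R^2)$ has compact support and $\int\phi=0$, then
$$
0\le\int\phi\,K\phi\le\|\phi\|^2-\tfrac23\|\phi^\perp\|^2 .
$$
\end{lemma}

\begin{proof}
The map $y\mapsto\xi$ is the inverse stereographic projection, and the metric
of the unit sphere is $\frac12U|dy|^2$. The function $K\phi$ is bounded and
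harmonic near infinity, so $-\Delta_{\mathbb S^2}K\phi=2\phi/U$ on the whole
sphere. Expand $\phi/U=\sum_{l\ge1}f_l$, with $f_l$ a spherical harmonic of
degree $l$. Then $\int\phi\,K\phi=\sum_l\frac2{l(l+1)}\int Uf_l^2$, while
$\phi^\perp=U\sum_{l\ge2}f_l$.
\end{proof}

\subsection{The linear problem}
The only operator that we have to invert is
$$
\Lambda h=\{h,\Gamma_R\}-K\{h,U_R\}.
$$
We use the cut-off $\tilde\chi(y)=\chi(2|y|/R-5)$, which equals $1$ in
$B_{3R}$ and vanishes outside $B_{7R/2}$.

\begin{lemma}\label{linear}
For every $e\in S^2$ there are $h\in\tilde\chi S^4$ and a vector
$\ell=\ell(P)\in S^0$ such that $\Lambda h+e-\ell\cdot y$ is radial in $B_{3R}$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the subspace of $L^2(m\,dy)$ of functions with mean zero
on every circle about the origin. The operator $\TT u=K(mu)$ is compact and
self-adjoint on $\mathcal H$, and it fixes $\pp_1\Gamma_R$ and $\pp_2\Gamma_R$.
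If $u\in\mathcal H$ and $\int mu\xi_1=\int mu\xi_2=0$, then Lemma \ref{sphere}
gives
$$
\int mu\,\TT u\le\frac13\int\frac{m^2u^2}U\le\frac12\int mu^2 .
$$
By the min-max principle, $\TT$ has at most two eigenvalues above $\frac12$,
counted with multiplicity. Therefore $I-\TT\ge\frac12$ on the orthogonal
complement $\mathcal H_0$ of $\pp_1\Gamma_R,\pp_2\Gamma_R$.

Let $\bar e$ be the angular mean of $e$, and put $\ell=M^{-1}\int U_R\nn e$ and
$f=\ell\cdot y-e+\bar e\in S^2$. Then $\int mf\nn\Gamma_R=-\int U_R\nn f=0$, so
$f$ and $\TT f$ belong to $\mathcal H_0$. Since $mf\in S^{-2}$, we have
$\TT f\lesssim1$ in $B_{8R}$. Hence $(I-\TT)g=\TT f$ has a solution
$g\in\mathcal H_0$ with $\int mg^2\lesssim1$. The formula $g=\TT g+\TT f$
extends $g$ to $\R^2$, and $g\lesssim1$ in $B_{8R}$ by the Cauchy--Schwarz
inequality. We now apply interior elliptic estimates to $(\Delta+m)g=-mf$ on
the discs of center $y\in B$ and radius $\jp y/2$, rescaled to unit size. They
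give $\pp_y^\alpha g\lesssim\jp y^{-|\alpha|}$. The map $e\mapsto g$ is linear
and independent of $P$, so the same bounds hold for $\pp_P^\beta g$. Thus
$g\in S^0$.

The function $u=f+g\in S^2$ has zero angular mean and solves $u-K(mu)=f$. Set
$$
h(y)=\frac{\tilde\chi(y)}{2\pi\,\Omega(y)}\int_0^{2\pi}\alpha\,u(e^{i\alpha}y)\,d\alpha .
$$
In $B_{3R}$ we have $\{h,\Gamma_R\}=\Omega\,\pp_\theta h=u$ and
$\{h,U_R\}=mu$, so $\Lambda h=f$ there.
\end{proof}

\section{First approximation}\label{sec4}

\subsection{The charts}
A {\it chart} is a $k$-tuple $X$ of maps $X_j:B\times\PP\to\Sigma$ such that
\begin{equation}\label{chart}
X_j(y,P)=P_j+\ve_j\big(y+\eta_j(y,P)\big),\qquad \eta_j\in\ve S^2,\qquad
X_j^*(r\,dr\,dz)=\mu\,dy .
\end{equation}
Since $\eta_j\in\delta S^1$, the maps $X_j(\cdot,P)$ are diffeomorphisms onto
disjoint sets of diameter $O(\delta)$, and
$|X_j(y)-X_i(y')|\ge\frac\ve2|y-y'|$ for all $i,j$.

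The last condition in \eqref{chart} holds for every $P$, so the vector field
$(\nn_yX_j)^{-1}\pp_vX_j$ is divergence free. We can therefore define $A_j[v]$,
linear in $v\in\R^{2k}$, by
$$
\nn^\perp A_j[v]=\mu\,(\nn_yX_j)^{-1}\pp_vX_j,\qquad A_j[v](0)=0 .
$$
For functions $f,g$ on $\Sigma$, the chain rule gives
\begin{equation}\label{chain}
\mu\,\pp_v(f\circ X_j)=\{A_j[v],f\circ X_j\},\qquad
\{f\circ X_j,g\circ X_j\}=\mu\,\big(r^{-1}\{f,g\}\big)\circ X_j .
\end{equation}
For $|v|\le1$ we have $\pp_vX_j=v_j+\ve S^1$ and
$\mu(\nn_yX_j)^{-1}=r_j\ve_j(I+\ve S^1)$. Hence
\begin{equation}\label{A}
A_j[v]=-r_j\ve_j\,v_j^\perp\cdot y+\ve^2S^2 .
\end{equation}
Next we expand the kernels $G_{ji}(y,y')=G(X_j(y),X_i(y'))$.

\begin{lemma}\label{kernel}
There are $c_{ji},n_{ji}\in S^0$, depending only on $P$, such that
\begin{equation}\label{Gfine}
\begin{aligned}
G_{ji}={}&c_{ji}+\ve_j\,n_{ji}\cdot y+\ve_i\,n_{ij}\cdot y'+\ve^2\KK^2\\
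&+{\bf 1}_{i=j}\,r_j\Big[\Big(1+\frac{\kappa_j}2(y_1+y_1')\Big)K(y-y')
+\big(\eta_j(y)-\eta_j(y')\big)\cdot\nn K(y-y')\Big].
\end{aligned}
\end{equation}
Here $n_{jj}=\frac L{4\pi}{\bf e}_1+O(1)$, and $n_{ji}=\nn_xG(P_j,P_i)$ for
$i\ne j$. Moreover,
\begin{equation}\label{Gcoarse}
G_{ji}=c_{ji}+{\bf 1}_{i=j}\,r_jK+\ve\KK^1,\qquad
|\nn_yG_{ji}|\le\frac C{|y-y'|}.
\end{equation}
\end{lemma}

\begin{proof}
For $i\ne j$, \eqref{Gfine} is Taylor's formula at $(P_j,P_i)$: within a
distance $O(\delta)$ of this point, every derivative of $G$ is $\lesssim1$.
For $i=j$, let $Q=(\eta_j(y)-\eta_j(y'))/(y-y')$ in complex notation. Then
$Q\lesssim\delta$, and $Q\in\ve\KK^1$ by Lemma \ref{calc}(a). Therefore
$$
\log|X_j(y)-X_j(y')|=\log\ve_j+\log|y-y'|+{\rm Re}\,Q+\ve^2\KK^2 ,
$$
and $-\frac1{2\pi}{\rm Re}\,Q=(\eta_j(y)-\eta_j(y'))\cdot\nn K(y-y')$. Taylor's
formula gives
$$
g_1(X_j(y),X_j(y'))=r_j+\tfrac12\ve_j(y_1+y_1')+\ve^2\KK^2,
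$$
and a similar expansion for $g_2$. Inserting these in \eqref{green}, we obtain
\eqref{Gfine} with
$n_{jj}=\frac{|\log\ve_j|}{4\pi}{\bf e}_1+\nn_xg_2(P_j,P_j)$. The first part of
\eqref{Gcoarse} follows. The second part comes from
$|\nn_xG|\le C|x-x'|^{-1}$ and $|\nn_yX_j|\le C\ve$.
\end{proof}

\subsection{The error}
Let $X$ be a chart, and let $V=V(P)\in S^0$ be a vector field on $\PP$.
Consider the vorticity that equals $\mu^{-1}U_R$ in each of the coordinate
systems $X_j$, with centers moving at velocity $V$. Its stream function
relative to the $j$-th system is
\begin{equation}\label{F}
F_j=F_j[X,V]:=\sum_iG_{ji}U_R-\frac L{r_0}\,r^2\circ X_j-A_j[V].
\end{equation}
By \eqref{A}, \eqref{Gcoarse} and Lemma \ref{calc}(b),
\begin{equation}\label{Fcoarse}
F_j=c(P)+r_j\Gamma_R+\ve S^1 .
\end{equation}
We say that $(X,V)$ {\it has error $\lambda$} if, for every $j$,
\begin{equation}\label{error}
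F_j=\Theta_j+e_j\quad\text{in }B_{3R},\qquad
\text{with $\Theta_j$ radial in $y$ and }e_j\in\lambda S^2 .
\end{equation}
The next lemma shows how $F_j$ changes when the chart is deformed.

\begin{lemma}\label{flow}
Let $h_j\in\ve\tilde\chi S^3$, let $\Phi_j^s$ be the flow of $\nn^\perp h_j$,
and put $X_j^s=X_j\circ\Phi_j^s$. Then $X^s$ is a chart, uniformly in
$0\le s\le1$, and
\begin{equation}\label{etas}
\eta_j^s=\eta_j+s\nn^\perp h_j+\ve^2S^3 .
\end{equation}
With a superscript $s$ on the objects built from $(X^s,V)$, we have
\begin{equation}\label{dF}
\pp_sF_j^s=\{h_j,F_j^s\}-\sum_iG_{ji}^s\{h_i,U_R\}-\mu\,\pp_Vh_j+c(P).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$. The flow of $\zeta=\nn^\perp h$ preserves $B$ and area.
We have $\zeta\in\ve S^2\subset\delta S^1$. So, after rescaling the disc of
center $y$ and radius $\jp y/2$ to unit size, $\zeta$ and all its derivatives
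in $(y,P)$ are $\lesssim\delta$. It follows that $\Phi^s=y+\delta S^1$, and
that composition with $\Phi^s$ preserves every class $S^a$. For $f\in S^a$ we
deduce
$$
f\circ\Phi^s-f=\int_0^s(\zeta\cdot\nn f)\circ\Phi^{s'}ds'\in\ve S^{a+1}.
$$
Applying this to $\zeta$ and $\eta$ in
$\eta^s=\int_0^s\zeta\circ\Phi^{s'}ds'+\eta\circ\Phi^s$ gives \eqref{etas}.

For a function $f$ on $\Sigma$, put $f^s=f\circ X^s$. Then
$\pp_sf^s=\{h,f^s\}$ and $\mu\pp_vf^s=\{A^s[v],f^s\}$. We equate the mixed
derivatives and use the Jacobi identity. Since $f$ is arbitrary, this gives
$$
\pp_sA^s[v]=\{h,A^s[v]\}+\mu\,\pp_vh+c(P).
$$
Finally, we differentiate the first two terms of \eqref{F} by the rule
$\pp_sf^s=\{h,f^s\}$, in both variables of $G$. An integration by parts in
$y'$ yields \eqref{dF}.
\end{proof}

\subsection{The first chart and the motion of the centers}
Define the radial function $d_R$ by $d_R(0)=0$ and
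\begin{equation}\label{dR}
d_R'=\rho+\frac1{\rho\,(\Gamma_R')^2}\int_0^\rho s\,\Gamma_R'(s)^2ds
=\rho\Big(1+\Omega^{-2}\int_0^1s^3\,\Omega(sy)^2ds\Big).
\end{equation}
The last integral belongs to $S^{-4}$, so $d_R\in S^2$. By \eqref{UU1} and
\eqref{Omega}, $d_R=(1+O(R^{-2}))\,d$ in $B$.

\begin{prop}\label{first}
There is a pair $(X,V)$ with error $\ve^2$ such that
\begin{align}
\eta_j\cdot y&=-\kappa_j\,d_R\,y_1+\ve^2S^4\quad\text{in }B_{3R},\label{shape}\\
V(P)&=\sqrt L\,\mathcal V(p)+O(\log L),\quad\text{where }P_j=P_0+L^{-1/2}p_j .
\label{speed}
\end{align}
\end{prop}

\begin{proof}
The maps $y\mapsto(r_j\sqrt{1+2\kappa_jy_1},\,z_j+\ve_jy_2)$ form a chart, for
which $\eta_j=-\frac12\kappa_jy_1^2\,{\bf e}_1+\ve^2S^3$. Let $X$ be its
composition with the time-one flows of
$$
h_j=\kappa_j\tilde\chi\,\big(d_R\,y_2-\tfrac12y_1^2y_2-\tfrac13y_2^3\big).
$$
In $B_{3R}$ we have
$y\cdot\nn^\perp h_j=-\pp_\theta h_j=-\kappa_j(d_Ry_1-\frac12y_1^3)$, so
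\eqref{etas} gives \eqref{shape}. Thus
$\eta_j\cdot\nn\Gamma_R=\kappa_ju+\ve^2S^2$ in $B_{3R}$, where
$u=-d_R\,\pp_1\Gamma_R$. The volume condition in \eqref{chart} gives
$\dv\eta_j=-\kappa_jy_1+\ve^2S^2$. Hence, in $B_{3R}$,
\begin{align*}
\int\big(\eta_j(y)-\eta_j(y')\big)\cdot\nn K(y-y')\,U_R(y')\,dy'
&=\eta_j\cdot\nn\Gamma_R-K\dv(U_R\,\eta_j)\\
&=\kappa_j\big(u-K(mu)+K(y_1U_R)\big)+\ve^2S^2 .
\end{align*}
We insert \eqref{A} and \eqref{Gfine} in \eqref{F} and use Lemma
\ref{calc}(b). For any $V\in S^0$ we obtain, in $B_{3R}$,
\begin{equation}\label{Ffine}
F_j=c(P)+r_j\Gamma_R+\ve_j\,\Xi
+\ve_j\Big(M\sum_in_{ji}-\frac{2Lr_j}{r_0}{\bf e}_1+r_jV_j^\perp\Big)\cdot y+\ve^2S^2,
\end{equation}
where
$$
\Xi=u-K(mu)+\tfrac12y_1\Gamma_R+\tfrac32K(y_1U_R).
$$
We claim that $\Xi$ is linear. From $(\Delta+m)\pp_1\Gamma_R=0$,
$(\rho\Gamma_R')'=-\rho U_R$ and \eqref{dR} we get
$$
(\Delta+m)u=-\frac{\big(\rho(\Gamma_R')^2d_R'\big)'}{\rho\,\Gamma_R'}\cos\theta
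=2y_1U_R-\pp_1\Gamma_R .
$$
Thus $\Delta\Xi=0$. Since $\Xi$ is a radial function times $\cos\theta$, we
have $\Xi=\gamma y_1$ with $\gamma=\pp_1\Xi(0)$. Moreover $\gamma=O(1)$,
because $\nn u(0)=0$, $\Gamma_R(0)=O(1)$ and $|mu|+|y_1U_R|\le C\jp y^{-2}$.
The linear terms in \eqref{Ffine} therefore cancel if we choose
$$
V_j=\frac1{r_j}\Big(M\sum_in_{ji}-\frac{2Lr_j}{r_0}{\bf e}_1+\gamma\,{\bf e}_1\Big)^\perp ,
$$
and then $(X,V)$ has error $\ve^2$. By \eqref{green} and \eqref{UR},
$$
Mn_{jj}=2L\,{\bf e}_1+O(1),\qquad
Mn_{ji}=-4r_j\frac{P_j-P_i}{|P_j-P_i|^2}+O(\log L)\quad(i\ne j).
$$
Since $2L(r_j^{-1}-r_0^{-1})=-2Lr_0^{-2}(r_j-r_0)+O(1)$, this proves
\eqref{speed}.
\end{proof}

\section{Improving the approximation}\label{sec5}

\begin{prop}\label{approx}
For every integer $n\ge0$ there is a pair $(X,V)$ with error $\ve^2\delta^n$
that satisfies \eqref{shape} and \eqref{speed}.
\end{prop}

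\begin{proof}
The case $n=0$ is Proposition \ref{first}. Suppose that $(X,V)$ is such a pair,
with error $\lambda=\ve^2\delta^n$. Lemma \ref{linear} provides
$h_j\in\lambda\tilde\chi S^4$ and vectors $\ell_j(P)\in\lambda S^0$ such that
$r_j\Lambda h_j+e_j-\ell_j\cdot y$ is radial in $B_{3R}$. Since
$\lambda S^4\subset\ve S^3$, Lemma \ref{flow} applies. We evaluate the three
terms of \eqref{dF}, using \eqref{Fcoarse} and \eqref{Gcoarse} for the chart
$X^s$:
\begin{align*}
\{h_j,F_j^s\}&=r_j\{h_j,\Gamma_R\}+\lambda\ve S^3,\\
\sum_iG^s_{ji}\{h_i,U_R\}&=r_jK\{h_j,U_R\}+\lambda\delta S^0,\\
\mu\,\pp_Vh_j&\in\lambda\ve^2S^4 .
\end{align*}
The second line follows from Lemma \ref{calc}(b), because
$\{h_i,U_R\}\in\lambda S^{-2}$ has integral zero and
$\ve\KK^1\subset\delta\KK^0$. By \eqref{gain}, all three remainders lie in
$\lambda\delta S^2$. Integrating over $0\le s\le1$, we get
$$
F_j[X^1,V]=(\text{radial function})+\ell_j\cdot y+\lambda\delta S^2
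\quad\text{in }B_{3R}.
$$
Put $v_j=\ell_j^\perp/(r_j\ve_j)$. Then
$A_j[v]=\ell_j\cdot y+\lambda\ve S^2$ by \eqref{A}, so the pair $(X^1,V+v)$ has
error $\lambda\delta$. We have changed $\eta_j$ by an element of $\ve^2S^3$ and
$V$ by an element of $\ve S^0$. Hence \eqref{shape} and \eqref{speed} still hold.
\end{proof}

We now fix such a pair with $n\ge50/\sigma$. Then \eqref{error} holds with
\begin{equation}\label{small}
e_j\in\ve^{50}S^0 .
\end{equation}
A function $f\in\ve S^1$ that is radial in $B_{3R}$ satisfies
$f'\lesssim\ve\min\{\rho,1\}\le C\delta|\Gamma'|$ there. So \eqref{Fcoarse} and
\eqref{Omega} give
\begin{equation}\label{Theta}
\big|(\Theta_j-r_j\Gamma)'\big|+\big|\nn_P(\Theta_j-r_j\Gamma)'\big|
\lesssim\delta\,|\Gamma'|\quad\text{in }B_{3R}.
\end{equation}

\section{A priori estimates}\label{sec6}

\subsection{Rearrangements of the profile}

\begin{lemma}\label{rearr}
Let $w$ be equimeasurable with $U_R$ and supported in $B_{3R}$. Assume that
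$\phi=w-U_R$ satisfies $|\phi|\le\ve^{10}$, and put $D=-\int\Gamma\phi$. Then
$0\le D\le\ve^6$, and the following hold.

{\rm(a)} If $f$ is radial and $|f'|\le|\Gamma'|$ in $B_{3R}$, then
$|\int f\phi|\le D$.

{\rm(b)} $\|\phi\|^2\le(2+\ve)D$.

{\rm(c)} $D-\frac12\int\phi\,K\phi\ge\dfrac D{CL}-\big|\int y\,\phi\big|^2$.
\end{lemma}

\begin{proof}
We have $\int\phi=0$. By the Hardy--Littlewood inequality
\cite[Theorem 3.4]{ll}, $\int g\phi\le0$ for every bounded radial
nonincreasing function $g$ on $B_{3R}$. The choices $g=\Gamma$ and
$g=\Gamma\pm f$ give $D\ge0$ and (a). Also $D\le CLR^2\ve^{10}\le\ve^6$.

To prove (b), define functions $\mathcal C$ and $\nu$ on $[0,U_R(0)]$ by
$\mathcal C(0)=0$ and
$$
\mathcal C'(U_R(\rho))=\Gamma(\rho),\qquad
\nu(U_R(\rho))=\chi(\rho/R)\,U(\rho),\qquad 0\le\rho\le2R .
$$
Since $U_R'=\chi(\rho/R)U\Gamma'$, in the interior of this interval we have
$$
\mathcal C''=\frac1\nu,\qquad
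(\nu^2)'(U_R(\rho))=\frac{2\,\pp_\rho\big(\chi(\rho/R)U\big)}{\Gamma'}=O(1).
$$
In $B_{3R}$ we have $U\ge\ve^4$. So, between the values $U_R(y)$ and $w(y)$,
$$
\nu^2\le U(y)^2+C\ve^{10}\le(1+C\ve^2)\,U(y)^2 .
$$
For $|y|>2R$ we have $\phi\ge0$ and $\Gamma\le\mathcal C'(0)$. Hence
$-\Gamma\phi\ge-\mathcal C'(U_R)\phi$ everywhere. Using
$\int\mathcal C(w)=\int\mathcal C(U_R)$ and Taylor's formula, we get
$$
D\ge\int\big[\mathcal C(w)-\mathcal C(U_R)-\mathcal C'(U_R)\phi\big]
\ge\frac{\|\phi\|^2}{2+\ve}.
$$

To prove (c), write $\phi=U\sum_{i=1}^3\alpha_i\xi_i+\phi^\perp$. By (a),
$|\alpha_3|\le C|\int\xi_3\phi|\le CD$. We integrate the decomposition against
$y$ over $B_{3R}$, and use $\int_{B_{3R}}|y|^2U\le CL$. This gives
$\alpha_1^2+\alpha_2^2\le C|\int y\phi|^2+CL\|\phi^\perp\|^2$. Therefore, for
some constant $C_1\ge1$,
$$
\tfrac23\|\phi^\perp\|^2\ge\frac{\|\phi\|^2}{C_1L}-\Big|\int y\,\phi\Big|^2-D^2 .
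$$
Lemma \ref{sphere} and (b) now yield
$$
\int\phi\,K\phi\le\Big(1-\frac1{C_1L}\Big)(2+\ve)D+\Big|\int y\,\phi\Big|^2+D^2 ,
$$
and (c) follows because $D\le\ve^6$.
\end{proof}

\subsection{The exact solution and its centers}
Let $P_j(0)=P_0+L^{-1/2}q_j(0)$. Let $W$ be the smooth solution of \eqref{ham}
whose initial datum equals $\mu^{-1}U_R(y)$ at the points $X_j(y,P(0))$, for
$y\in B$ and $j=1,\dots,k$, and vanishes elsewhere. For $P\in\PP$ we put
$$
w_j=\mu\,W(X_j(\cdot,P),t),\qquad\phi_j=w_j-U_R .
$$
For $k$-tuples we write $\jp{f,g}=\sum_j\int_Bf_jg_j$,
$\|\phi\|^2=\sum_j\|\phi_j\|^2$ and $(G\phi)_j=\sum_iG_{ji}\phi_i$, and we take
brackets componentwise. We call $(t,P)$ {\it admissible} if
\begin{equation}\label{boot}
P\in\PP,\qquad \supp W(\cdot,t)\subset\bigcup_jX_j(B_{3R},P),\qquad
\max_j\|\phi_j\|_{L^\infty}<\ve^{10},
\end{equation}
and
\begin{equation}\label{ortho}
\mathcal M(t,P)[v]:=\jp{A[v],\phi}=0\quad\text{for all }v\in\R^{2k}.
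\end{equation}
Clearly $(0,P(0))$ is admissible.

In the rest of this section, $P(t)$ is a $C^1$ curve starting at $P(0)$ and
defined on a subinterval of $[0,T/L]$, such that $(t,P(t))$ is always
admissible. We put $b=\dot P-V(P)$. By \eqref{ham}, \eqref{chain}, \eqref{F}
and \eqref{error}, we have in $B_{3R}$
\begin{equation}\label{transport}
\mu\,\pp_tw_j+\{H_j,w_j\}=0,\qquad
H_j:=\psi\circ X_j-A_j[\dot P]=\Theta_j+(G\phi)_j+e_j-A_j[b].
\end{equation}
Each $w_j$ has compact support in $B_{3R}$, so it remains equimeasurable with
$U_R$. Thus Lemma \ref{rearr} applies to it, and in particular
$\|\phi\|\le C\ve^3$. For test functions $f$, equation \eqref{transport} gives
\begin{equation}\label{weak}
\jp{f,\pp_t\phi}=\mu^{-1}\jp{w,\{H,f\}} .
\end{equation}
By the Cauchy--Schwarz inequality, $\|\phi_j\|_{L^1}\le C\|\phi\|$ and
$\int\jp y^2|\phi_j|\le CR\|\phi\|$. Hence \eqref{A} and \eqref{ortho} give,
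one after the other,
\begin{equation}\label{moments}
\int y\,\phi_j\lesssim\delta\|\phi\|,\qquad
\jp{\nn_PA[v],\phi}\lesssim\ve\delta\,|v|\,\|\phi\| .
\end{equation}
The functions $w_j$ are bounded in $L^1\cap L^\infty$. So the gradient bound in
\eqref{Gcoarse} gives
\begin{equation}\label{velocity}
\int w_j\,|\nn(G\phi)_j|\le C\|\phi\|,\qquad
|\nn(G\phi)_j|\le C\sum_i\|\phi_i\|_{L^\infty}^{1/2}\|\phi_i\|_{L^1}^{1/2}
\le C\ve^5\|\phi\|^{1/2}.
\end{equation}

\begin{lemma}\label{modul}
Along the curve, $\nn_P\mathcal M$ is invertible and
$b\lesssim\ve^{-1}(\|\phi\|+\ve^{50})$. In particular, $|b|\le1$ and
$|\dot P|\le C\sqrt L$.
\end{lemma}

\begin{proof}
For $a,v\in\R^{2k}$, formulas \eqref{chain}, \eqref{A} and \eqref{moments} give
$$
\pp_a\mathcal M[v]=\jp{\pp_aA[v],\phi}-\mu^{-1}\jp{w,\{A[a],A[v]\}}
=-M\sum_jr_j\,a_j^\perp\cdot v_j+o(|a||v|).
$$
So $\nn_P\mathcal M$ has a bounded inverse. We now differentiate \eqref{ortho}
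in time and use \eqref{weak}. Since $U_R$ and $\Theta_j$ are both radial,
$\int U_R\{\Theta_j,A_j[v]\}=0$, and we find
$$
-\pp_b\mathcal M[v]=\jp{\pp_VA[v],\phi}+\mu^{-1}\jp{\phi,\{\Theta,A[v]\}}
+\mu^{-1}\jp{w,\{G\phi+e,A[v]\}} .
$$
Here $|\nn\Theta_j|\le C$ and $|\nn A_j[v]|\le C\ve|v|$. By \eqref{small},
\eqref{moments} and \eqref{velocity}, the right-hand side is
$\lesssim\ve^{-1}(\|\phi\|+\ve^{50})|v|$. The bound for $\dot P$ follows from
\eqref{speed}.
\end{proof}

\subsection{The energy estimate}

\begin{prop}\label{energy}
Along the curve, $\|\phi\|\le\ve^{23}$.
\end{prop}

\begin{proof}
Let $D_j=-\int\Gamma\phi_j$ and $D=\sum_jD_j$, and define
$$
\EE=-\jp{\Theta,\phi}-\tfrac12\jp{\phi,G\phi},\qquad
\EE_j=D_j-\frac12\int\phi_j\,K\phi_j .
$$
Lemmas \ref{sphere} and \ref{rearr}(b) give $|\EE_j|\le CD$ and
$\|\phi\|^2\le3D$. We claim that, with $\nn_P$ taken at fixed $\phi$,
$$
\Big|\EE-\sum_jr_j\EE_j\Big|+\Big|\nn_P\Big(\EE-\sum_jr_j\EE_j\Big)\Big|
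\lesssim\delta D .
$$
For the linear terms this follows from \eqref{Theta} and Lemma \ref{rearr}(a).
For the quadratic terms we use \eqref{Gcoarse}. The constants $c_{ji}$ do not
contribute, since $\int\phi_j=0$. A kernel $N\in\ve\KK^1\subset\delta\KK^0$
contributes at most
$$
\Big(\iint_{B\times B}N(y,y')^2\,U(y)U(y')\,dy\,dy'\Big)^{1/2}\|\phi\|^2
\lesssim\delta D .
$$
This proves the claim. Together with Lemma \ref{rearr}(c) and \eqref{moments},
it gives
\begin{equation}\label{coercive}
D\le CL\,\EE,\qquad|\nn_P\EE|\le CD .
\end{equation}

By \eqref{weak} we have $\jp{H,\pp_t\phi}=0$, and by \eqref{ortho} we have
$\jp{A[v],\pp_t\phi}=-\jp{(\pp_{\dot P}A)[v],\phi}$ for every $v$. Since $G$ is
symmetric, it follows that
\begin{align*}
\frac{d\EE}{dt}
&=\pp_{\dot P}\EE-\jp{\Theta+G\phi,\pp_t\phi}
=\pp_{\dot P}\EE+\jp{e-A[b],\pp_t\phi}\\
&=\pp_{\dot P}\EE+\mu^{-1}\jp{w,\{H,e\}}+\jp{(\pp_{\dot P}A)[b],\phi}.
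\end{align*}
The first term is at most $C\sqrt L\,D$. The second is $\lesssim\ve^{48}$, by
\eqref{small} and $|\nn H_j|\le C$. The third is
$\lesssim\delta\|\phi\|(\|\phi\|+\ve^{50})$, by \eqref{moments} and Lemma
\ref{modul}. Using \eqref{coercive}, we arrive at
$$
\frac{d\EE}{dt}\le CL^{3/2}\EE+\ve^{47},\qquad\EE(0)=0 .
$$
For $t\le T/L$, Gronwall's inequality gives $\EE\le e^{CT\sqrt L}\ve^{47}$.
Hence $\|\phi\|^2\le CL\,\EE\le\ve^{46}$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{teo}}\label{sec7}

\subsection{Continuation}
By Lemma \ref{modul} and the implicit function theorem, \eqref{ortho}
determines a unique $C^1$ curve $P(t)$ starting at $P(0)$, for as long as the
open conditions \eqref{boot} hold. Let $I\subset[0,T/L]$ be its maximal
interval. We show that on $I$ these conditions hold with room to spare.

Put $p_j(\tau)=\sqrt L\,(P_j(\tau/L)-P_0)$. By \eqref{speed} and $|b|\le1$,
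$$
\frac{dp}{d\tau}=\mathcal V(p)+O\Big(\frac{\log L}{\sqrt L}\Big),\qquad p(0)=q(0).
$$
The field $\mathcal V$ is Lipschitz on $\overline{\mathcal Q}$, so Gronwall's
inequality gives $|p-q|\le CL^{-1/2}\log L$. This is \eqref{points}, and it
keeps $P(t)$ in a compact subset of $\PP$.

Next, Proposition \ref{energy}, Lemma \ref{modul}, \eqref{small} and
\eqref{velocity} give $|\nn(H_j-\Theta_j)|\le\ve^{16}$ in $B_{3R}$. The field
$\nn^\perp\Theta_j$ is tangent to circles. Hence, along a characteristic
$\mu\dot y=\nn^\perp H_j$ of \eqref{transport} in $B_{3R}$, the radius $|y|$
changes by at most $\ve^{13}$ during $I$. The curves $X_j(y(t),P(t))$ are the
particle paths. Following them forwards from $\overline B_{2R}$, and backwards
from $B_{2R+1}$, we obtain
\begin{equation}\label{improved}
\supp W(\cdot,t)\subset\bigcup_jX_j(B_{2R+1},P(t)),\qquad
|\phi_j|\le\ve^{13}\|\nn U_R\|_{L^\infty}\le C\ve^{13}.
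\end{equation}
Since $\dot P$ is bounded, $P(t)$ has a limit at the right endpoint of $I$. By
the above estimates this limit is admissible, and the implicit function theorem
applies there as well. We conclude that $I=[0,T/L]$.

\subsection{The pointwise estimate}
Let $\varpi(Y)=\min\{\ve^{1+2\sigma},R^{-1}|Y|^{-3}\}$, and let $W_j$ be the
restriction of $W$ to $X_j(B_{3R},P(t))$, extended by zero. The $j$-th term on
the right of \eqref{fine} is comparable to $\mu^{-1}\varpi(Y_j)$. Writing
$Y=Y_j$, it therefore suffices to show that
\begin{equation}\label{goal}
\big|\mu W_j(x)-U(Y)-\kappa_jU_1(Y){\bf 1}_{\{|x-P_j|\le1\}}\big|\le C\varpi(Y).
\end{equation}

Suppose first that $x=X_j(y)$ with $|y|<3R$. Then $Y=y+\eta_j(y)$, where
$\eta_j\lesssim\ve\jp y^2\lesssim\delta\jp y$. The gradient of $U$ is parallel
to $y$, and $d_R=(1+O(\ve))d$. So \eqref{shape} gives
$$
\eta_j\cdot\nn U(y)+\kappa_jU_1(y)\lesssim\ve^2\jp y^{-2}.
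$$
By Taylor's formula and \eqref{U1bound}, it follows that
$U(y)-U(Y)-\kappa_jU_1(Y)\lesssim\ve^2\jp Y^{-2}$. On the other hand,
$\mu W_j(x)=U(y)+O(R^{-4})$ by \eqref{UR} and \eqref{improved}. Since
$\sigma<\frac12$ and $|Y|\le4R$, both $L^C\ve^2\jp Y^{-2}$ and $R^{-4}$ are
$O(\varpi(Y))$. This proves \eqref{goal} at such points.

At all other points $W_j(x)=0$. We also have $|Y|>2R$ there, because for
$|Y|\le2R$ the map $y\mapsto Y-\eta_j(y)$ is a contraction of
$\overline B_{5R/2}$. Hence $\varpi(Y)=R^{-1}|Y|^{-3}$. By \eqref{U1bound}, the
left-hand side of \eqref{goal} is at most
$8|Y|^{-4}+C\ve L|Y|^{-3}\le C\varpi(Y)$. This proves \eqref{fine}.

Finally, \eqref{U1bound} gives
$\kappa_j|U_1(Y)|\le C\min\{\ve,R^{-1}|Y|^{-3}\}$ when $|x-P_j|\le1$. This
minimum is at least $\varpi(Y)$, and it is comparable to $\mu$ times the $j$-th
term on the right of \eqref{coarse}. So \eqref{coarse} follows from
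\eqref{fine}. The function $W_\ve(x,\tau)=W(x,\tau/L)$ is the required
solution. \qed

\section{The size of the remainder: Proof of Proposition \ref{sharp}}\label{sec8}

The idea is that concentric circular layers of a core would travel along the
axis at different speeds. Suppose that \eqref{false} holds along a sequence
$\ve\to0$. All estimates below are uniform in $t\in[0,T/L]$. We have
\begin{equation}\label{contra}
\mu|\varphi|=o(\ve),\qquad
\mu|\varphi|\le C\ve^{1-\sigma}\sum_i\jp{Y_i}^{-3}.
\end{equation}
Put $\psi_j(y)=\psi(P_j+\ve_jy)$. We claim that $\nn\psi_j=r_0\nn\Gamma+o(1)$
in $B_3$. Outside a fixed neighborhood of $P_0$ we have $W=O(\ve\jp x^{-3})$,
and the Newtonian potential in $\R^5$ of this part of $W$ is $O(\ve)$ in $C^1$.
The term $Lr^2/r_0$ in \eqref{ham} contributes $O(\ve L)$ to $\nn\psi_j$.
Inside the neighborhood we use \eqref{green}. Since
$|\nn_xG|\le C|x-x'|^{-1}$, the remainder $\varphi$ contributes
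$O(\ve^{1-\sigma})$, and each ring $i\ne j$ contributes $o(1)$. By dominated
convergence, the $j$-th ring contributes
$r_0\nn KU+o(1)=r_0\nn\Gamma+o(1)$. This proves the claim.

By \eqref{contra}, $\mu W(P_j+\ve_jy)=U(y)+o(\ve)$ in $B_3$. The equation
$-\Delta_5\Psi=W$ is equivalent to $-\Delta_x\psi=r^2W-r^{-1}\pp_r\psi$.
Therefore
\begin{equation}\label{lap}
-\Delta\psi_j=r_jU+\ve\,y_1\big(2U+4\jp y^{-2}\big)+o(\ve)\quad\text{in }B_3 .
\end{equation}
Let $f(y)=\chi(|y|)$. The function $\Delta f$ is radial and supported in
$\{1\le|y|\le2\}$. So $\Delta f=\beta(U)$ for a smooth function $\beta$
supported in $[U(2),U(1)]$. Then $\beta(\mu W)$ is supported in the discs
$\{|Y_j|<3\}$, where it equals $(\Delta f)(Y_j)+o(\ve)$. Since $rz$ is harmonic,
$$
J(t):=\int_\Sigma z\,\beta(\mu W)\,r\,dx=o(\ve^3).
$$
On the other hand, $\beta(\mu W)$ solves the transport equation in
\eqref{ham}. Integrating by parts and using \eqref{lap}, we get
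$$
\frac{dJ}{dt}=\int_\Sigma\beta(\mu W)\,\pp_r\psi\,dx
=-\sum_j\ve_j\int\pp_1f\,\Delta\psi_j\,dy+o(\ve^2)=k\,c_*\,\ve^2+o(\ve^2),
$$
where
$$
c_*=\int_{\R^2}\chi'(|y|)\,\frac{y_1^2}{|y|}\,\big(2U+4\jp y^{-2}\big)\,dy<0 .
$$
Hence $|J(T/L)-J(0)|\ge\frac12k|c_*|\,T\ve^2/L$ for small $\ve$, which
contradicts $J=o(\ve^3)$. \qed

\end{document}
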